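\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title{Radio Network MIS in Optimal Time, and with Low Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give randomized algorithms for the maximal independent set problem (MIS) in radio networks of arbitrary and unknown topology.
In this model, a listening node receives a message only when exactly one of its neighbors transmits.
Time counts all rounds, and energy counts the rounds in which a node transmits or listens.

Our first algorithm needs no collision detection and takes $O(\log n\cdot\log\Delta)$ rounds, where $\Delta$ bounds the degrees.
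This improves the previous bound of $O(\log^3 n)$ and settles the time complexity of the problem at $\Theta(\log^2 n)$.
With collision detection, or with half-duplex beeps, the same algorithm takes an optimal $O(\log n)$ rounds, down from $O(\log^2 n)$.
Our second algorithm, again without collision detection, spends $O(\log n\cdot\log^2\log n)$ expected energy at every non-isolated node.
If nodes know their degrees approximately, this bound holds for all nodes with high probability, and it is then optimal up to the $\log\log n$ factors.
The previous energy bound was $O(\log^2 n\cdot\log\log n)$.
\end{abstract}

\section{Introduction and Related Work}
We study the time and the energy needed to compute a maximal independent set (MIS) in a radio network.
With reliable message passing, $O(\log n)$ rounds suffice~\cite{Luby,ABI}, and this was recently shown to be almost optimal~\cite{KS}.
For energy, Ghaffari and Portmann~\cite{GP} showed that $O(\log\log n)$ awake rounds per node suffice within $O(\log^2 n)$ time.
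Their key idea is to let each node try to join the MIS only once, in a round that it draws before the algorithm starts.
The node then needs only a few scheduled contacts with its neighbors to learn what happened before that round.

Their algorithms rely on messages being delivered.
In a radio network, a node with many transmitting neighbors hears the same thing as a node with none.
It is therefore expensive for a node to make sure that \emph{no} neighbor has joined the MIS, and the known bounds for both time and energy have been a logarithmic factor or more above the lower bounds.
In this paper we close the gap for time.
We also carry the idea of~\cite{GP} over to radio networks, which nearly closes the gap for energy when degrees are known.

\subsection{Setup}
\paragraph{Radio Model}
The network is an undirected graph $G$ with $n$ nodes.
We write $N(v)$ for the neighbors of $v$, and $N[v]=N(v)\cup\{v\}$.
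The nodes start together and proceed in synchronous rounds.
They have private randomness, and they know $n$ and a degree bound $\Delta$ with $2\le\Delta\le n$; one can always take $\Delta=n$.
They have no identifiers and do not know their neighbors.
In each round, a node transmits, listens, or sleeps.
A listener receives a message if exactly one neighbor transmits.
A node that transmits or sleeps learns nothing.

By default there is \emph{no collision detection}: a listener cannot distinguish zero transmitting neighbors from two or more.
With \emph{collision detection}, it can.
In the \emph{half-duplex beeping model}, a listener learns only whether at least one neighbor transmits.
Our algorithms use one-bit messages.

\paragraph{Time and Energy Complexities}
The time of an algorithm is its number of rounds.
The energy of a node is the number of rounds in which it does not sleep, so energy never exceeds time.
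At the end, each node must output whether it is in the MIS.
``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance.
Throughout, $C$ is a sufficiently large constant depending on $c$, logarithms are binary, and $n$ is sufficiently large.

\subsection{Prior Work}
We begin with time.
Without collision detection, Moscibroda and Wattenhofer~\cite{MW} computed an MIS of a unit disk graph in $O(\log^2 n)$ rounds, and $\Omega(\log^2 n)$ rounds are necessary~\cite{FFM,Newport}.
For general graphs, Davies~\cite{Davies} gave an $O(\log^3 n)$-round algorithm.
To our knowledge, the logarithmic gap between these bounds has remained open.

With half-duplex beeps or collision detection, the best bound we know of is $O(\log^2 n)$ rounds~\cite{Afek,Banasik}.
Running times of $O(\log n)$ were known in the stronger model where a node can hear beeps while it is beeping itself.
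This was shown by Jeavons, Scott, and Xu~\cite{JSX}, and in a self-stabilizing form by Giakkoupis, Turau, and Ziccardi~\cite{GTZ}.
Simulating that ability w.h.p.\ in each round costs a factor of $\log n$.

We turn to energy.
Banasik, Dani, Dufoulon, Gupta, Hayes, and Pandurangan~\cite{Banasik} proved that the energy complexity with collision detection is $\Theta(\log n)$.
Without collision detection, they obtained $O(\log^2 n\cdot\log\log n)$ energy in $O(\log^3 n\cdot\log\Delta)$ rounds, against the same $\Omega(\log n)$ lower bound.
The $O(\log\log n)$ energy bounds of~\cite{DMP,GP} concern message passing and do not address collisions.

\subsection{Our Results}
Our first algorithm has optimal time in all three models.
\begin{theorem}\label{thm:time}
There is a randomized algorithm that w.h.p.\ computes an MIS in $O(\log n\cdot\log\Delta)$ rounds of a radio network without collision detection.
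With collision detection, or in the half-duplex beeping model, it takes $O(\log n)$ rounds.
\end{theorem}
The first bound is tight for every $\Delta\ge\log^5 n$, and the second is always tight; see Section~\ref{sec:lower}.
Theorem~\ref{thm:time} also lowers the best energy bound without collision detection to $O(\log n\cdot\log\Delta)$.

Our second algorithm saves almost another logarithmic factor in energy.
\begin{theorem}\label{thm:energy}
There is a randomized algorithm that w.h.p.\ computes an MIS in $O(\log^4 n)$ rounds of a radio network without collision detection, and in which every non-isolated node has expected energy $O(\log n\cdot\log^2\log n)$.
If each node knows its degree up to a constant factor, then w.h.p.\ every node has energy $O(\log n\cdot\log^2\log n)$.
\end{theorem}
The $\Omega(\log n)$ energy lower bound persists when degrees are known, so the second statement is nearly tight.
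When degrees are unknown, we do not determine the maximum energy over all nodes.
Our bound for that measure is the one from Theorem~\ref{thm:time}.

\paragraph{Techniques and Their Origins}
Both algorithms let a node obtain positive evidence that its neighborhood is silent.
Nodes with something to report jam the channel, while the others send dummy messages.
Receiving a dummy then proves that no neighbor jammed.
Kowalski and Pelc~\cite{KP} used this principle with one designated helper node.
Here the helpers are random, and they follow the Decay pattern of Bar-Yehuda, Goldreich, and Itai~\cite{BGI}.

Algorithm 1 never pays for a high-probability test inside its main loop.
Nodes join tentatively, and conflicts are removed while the algorithm goes on.
Its marking probabilities follow the feedback rule of~\cite{JSX}, and dominated nodes fade out as in~\cite{GTZ}.
The analysis takes its division into free and blocked nodes from Ghaffari~\cite{G16}.
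We add a potential function that absorbs both the temporary conflicts and the missing answers.

Jamming costs energy, and an MIS node of Algorithm 1 jams in every step.
Algorithm 2 avoids this with the single pre-drawn attempt of~\cite{GP}, after which each node takes part in only $O(\log\log n)$ tests.
We show how to run each test w.h.p.\ with nearly logarithmic energy.
The graph that remains has polylogarithmic degree, and Algorithm 1 finishes it.

\section{Algorithm 1}\label{sec:alg1}
This section proves Theorem~\ref{thm:time}.
We first emulate an unreliable kind of beep in $O(\log\Delta)$ radio rounds.
We then compute an MIS using $O(\log n)$ such beeps.

\subsection{Lossy Beeps}
\begin{definition}
In a \emph{lossy beep}, some nodes beep, and each other node obtains one of the answers \textsc{beep}, \textsc{silence}, or \textsc{unknown}.
The answer \textsc{beep} occurs only if a neighbor beeps, and \textsc{silence} occurs only if no neighbor beeps.
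Conditioned on the past and on the set of beeping nodes, each non-isolated node that does not beep obtains \textsc{unknown} with probability at most $1/100$.
The answers of different nodes may be correlated.
\end{definition}
One round with collision detection, or one half-duplex beeping round, is a lossy beep in which \textsc{unknown} never occurs.
Our goal here is the following.
\begin{lemma}\label{lem:lossy}
Without collision detection, a lossy beep can be emulated in $O(\log\Delta)$ rounds.
\end{lemma}

\paragraph{Sweeps}
An \emph{$M$-sweep} consists of rounds $1,\dots,\lceil\log M\rceil+1$.
Each participant independently picks round $j$ with probability $2^{-j}$, and picks no round with the remaining probability.
It transmits only in the round it picked.
\begin{lemma}\label{lem:sweep}
Suppose $v$ has $m$ participating neighbors in an $M$-sweep, with $1\le m\le M$.
With probability at least $1/16$, in round $j=\lceil\log m\rceil+1$, exactly one of them transmits and $v$ does not.
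\end{lemma}
\begin{proof}
We have $1/4<m2^{-j}\le 1/2$.
Exactly one participating neighbor transmits with probability $m2^{-j}(1-2^{-j})^{m-1}\ge 1/8$.
Independently, $v$ does not pick round $j$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lossy}]
Repeat the following two $\Delta$-sweeps $80$ times.
In the first, the beeping nodes participate with message $1$.
In the second, all other nodes participate with message $0$, while the beeping nodes transmit $1$ in every round.
A non-beeping node listens whenever it is not transmitting.
It answers \textsc{beep} if it receives a $1$, \textsc{silence} if it receives a $0$, and \textsc{unknown} if it receives nothing.

A $1$ can only come from a beeping neighbor.
A $0$ cannot be received next to a beeping node, because that node transmits in the same round.
So the answers are never wrong.

Now let $v$ be a non-isolated node that does not beep.
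If it has a beeping neighbor, apply Lemma~\ref{lem:sweep} to the first sweep.
Otherwise, all its neighbors participate in the second sweep, and we apply the lemma there.
In both cases, $v$ receives nothing with probability at most $(15/16)^{80}<1/100$.
\end{proof}

\subsection{An MIS from Lossy Beeps}
In this subsection we assume that $G$ has no isolated nodes, and we prove the following.
\begin{lemma}\label{lem:mis}
An MIS can be computed w.h.p.\ with $O(\log n)$ lossy beeps.
\end{lemma}

\paragraph{Algorithm}
Let $\delta=1/100$.
Each node $v$ holds a probability $p_v\le\delta$ and may be \emph{tentative}.
Initially $p_v=\delta$ and no node is tentative.
The algorithm repeats the following step, which consists of $23$ lossy beeps.
\begin{enumerate}
\item \emph{Probe.}
Each non-tentative node $v$ marks itself independently with probability $p_v$.
The marked nodes and the tentative nodes beep.
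Every node $v$ that obtains \textsc{silence} replaces $p_v$ by $\min\{2p_v,\delta\}$.
Every other node, including those that beeped, halves its probability.
\item \emph{Join.}
The tentative nodes beep.
Every marked node that obtains \textsc{silence} becomes tentative.
\item \emph{Check.}
The following is done $21$ times.
Each tentative node beeps independently with probability $1/2$.
A tentative node that does not beep and obtains \textsc{beep} stops being tentative.
\end{enumerate}
Marks are erased after each step.
After $C\log n$ steps, the tentative nodes form the output.

\paragraph{Analysis}
A tentative node is \emph{stable} if it has no tentative neighbor, and \emph{unstable} otherwise.
A node $v$ is \emph{settled} if $N[v]$ contains a stable node.
\begin{lemma}\label{lem:stable}
A stable node remains stable forever.
If all nodes are settled, the tentative nodes form an MIS.
\end{lemma}
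\begin{proof}
A stable node beeps in every Join, so none of its neighbors becomes tentative.
Hence it never obtains \textsc{beep} in a Check.

Suppose all nodes are settled.
A tentative node cannot have a stable neighbor, so it must be stable itself.
Thus the tentative nodes are independent, and they meet every $N[v]$.
\end{proof}

Fix a node $v$, and fix the state at the start of a step in which $v$ is not yet settled.
Probabilities below refer to this step, and primes denote values at its end.
Call a node $u$ \emph{free} if $N[u]$ contains no tentative node and $\sum_{w\in N(u)}p_w\le4$.
Otherwise call it \emph{blocked}.
Define
\[
D=\sum_{u\in N(v)}p_u+\bigl|\{u\in N[v]:u\text{ is unstable}\}\bigr|,
\qquad
F=\sum_{u\in N[v],\ u\text{ free}}p_u .
\]
The next two lemmas show that a large $F$ tends to settle $v$, while a small $F$ keeps $D$ from growing.

\begin{lemma}\label{lem:golden}
If $F\ge\delta/100$, then $v$ becomes settled in this step with probability at least an absolute constant $c_0>0$.
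\end{lemma}
\begin{proof}
Reveal the marks of the free nodes of $N[v]$ one at a time, stopping at the first marked node $u$.
Such a node exists with probability at least $1-e^{-F}$.
The marks not yet revealed are independent.
As $u$ is free, no neighbor of $u$ is marked with probability at least $\prod_{w\in N(u)}(1-p_w)\ge e^{-8}$.

No neighbor of $u$ beeps in the Join, so $u$ then obtains \textsc{silence} with probability at least $0.99$.
In that case $u$ becomes tentative and none of its neighbors does.
Hence $u$ is stable, and we may take $c_0=0.99\,e^{-8}(1-e^{-\delta/100})$.
\end{proof}

\begin{lemma}\label{lem:drift}
$\E[D']\le 0.54\,D+2F+0.01\,\delta$.
\end{lemma}
\begin{proof}
First consider the probabilities.
A free node at most doubles its probability.
Let $u$ be blocked.
If $N[u]$ contains a tentative node, then $u$ certainly halves $p_u$.
Otherwise, $u$ has a marked neighbor with probability at least $1-e^{-4}$, and then it halves $p_u$.
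So $\E[p_u']\le(\frac12+\frac32e^{-4})p_u\le0.53\,p_u$, and
\[
\E\Bigl[\sum_{u\in N(v)}p_u'\Bigr]\le0.53\,D+2F .
\]

Next consider the unstable nodes.
Since $v$ is not settled, all tentative nodes of $N[v]$ are unstable at the start.
The expected number of tentative nodes in $N[v]$ after the Join is therefore at most $D+p_v\le D+\delta$.
The tentative set only shrinks during the Check, so a node that is unstable at the end was unstable in all $21$ repetitions.
In one repetition, an unstable node stops being tentative with probability at least $\frac14\cdot0.99>\frac15$: it suffices that it does not beep, that a fixed tentative neighbor beeps, and that the answer is not \textsc{unknown}.
As $(4/5)^{21}<0.01$, the expected number of unstable nodes in $N[v]$ at the end is at most $0.01(D+\delta)$.
Adding the two bounds proves the lemma.
\end{proof}

\paragraph{The Potential}
Choose a constant $b\in(0,1/8]$ so small that $128^b(1-c_0)^{1/2}<1$.
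Let $\Psi=0$ if $v$ is settled, and otherwise let
\[
\Psi=\Bigl(1+\frac D\delta\Bigr)^{3b}\Bigl(\frac{\delta}{p_v}\Bigr)^{b}.
\]
\begin{lemma}\label{lem:potential}
There is an absolute constant $\lambda<1$ such that $\E[\Psi']\le\lambda\Psi$ in every state.
\end{lemma}
\begin{proof}
If $v$ is settled, both sides are zero by Lemma~\ref{lem:stable}.
Otherwise, put $X=(\delta+D')/(\delta+D)$ and $Y=p_v/p_v'\le2$.
Let $A$ be the event that $v$ is still not settled after the step.
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\frac{\E[\Psi']}{\Psi}=\E\bigl[X^{3b}Y^b\mathbf 1_A\bigr]\le(\E X)^{3b}\,(\E Y)^b\,\Pr[A]^{1-4b}.
\end{equation}
This needs no independence between $X$, $Y$, and $A$.
We distinguish three cases.

\emph{Case 1: $F\ge\delta/100$.}
Since $F\le D+\delta$, Lemma~\ref{lem:drift} gives $\E X\le4$.
By Lemma~\ref{lem:golden}, the right side of~\eqref{eq:holder} is at most $128^b(1-c_0)^{1/2}<1$.

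\emph{Case 2: $F<\delta/100$ and $D\ge5\delta$.}
Lemma~\ref{lem:drift} gives
\[
\E X\le\frac{1.03\,\delta+0.54\,D}{\delta+D}\le0.63 .
\]
The right side of~\eqref{eq:holder} is at most $(2\cdot0.63^3)^b\le0.8^b$.

\emph{Case 3: $F<\delta/100$ and $D<5\delta$.}
Now Lemma~\ref{lem:drift} gives $\E X\le1.03$.
Since $D<1$ and $v$ is not settled, $N[v]$ contains no tentative node, and $v$ is free.
Hence $p_v\le F<\delta/100$, so $v$ doubles $p_v$ if it obtains \textsc{silence} in the Probe.
It fails to obtain \textsc{silence} only if a node of $N[v]$ is marked or the answer is \textsc{unknown}.
This has probability at most $p_v+D+0.01<0.1$.
Thus $\E Y\le0.9/2+0.1\cdot2=0.65$, and the right side of~\eqref{eq:holder} is at most $(1.03^3\cdot0.65)^b\le0.8^b$.
\end{proof}

\paragraph{Wrap-Up}
It remains to iterate this bound.
\begin{proof}[Proof of Lemma~\ref{lem:mis}]
Initially $\Psi=(1+\deg(v))^{3b}\le n$, and $\Psi\ge1$ whenever $v$ is not settled.
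By Lemma~\ref{lem:potential} and Markov's inequality, $v$ is not settled after $t$ steps with probability at most $n\lambda^t$.
So w.h.p.\ all nodes are settled after $C\log n$ steps, and Lemma~\ref{lem:stable} applies.
\end{proof}

\subsection{Putting Everything Together}
\begin{proof}[Proof of Theorem~\ref{thm:time}]
Without collision detection, begin with $C\log n$ emulated lossy beeps in which nobody beeps.
A node that obtains only \textsc{unknown} declares itself isolated and joins the MIS.
Every isolated node does so, and w.h.p.\ no other node does.
The remaining nodes run the algorithm of Lemma~\ref{lem:mis}.
By Lemma~\ref{lem:lossy}, the total time is $O(\log n\cdot\log\Delta)$.

In the other two models, a lossy beep takes one round.
There, isolated nodes also never obtain \textsc{unknown}, so the proof of Lemma~\ref{lem:mis} covers them as well.
\end{proof}

\section{Algorithm 2}\label{sec:alg2}
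This section proves Theorem~\ref{thm:energy}.
We first build a reliable test for the presence of a sending neighbor.
Phase I uses this test to reduce the maximum degree to $O(\log^2 n)$, and Phase II completes the MIS.
Throughout, let $\ell=\lceil\log n\rceil$.

\subsection{Energy-Efficient Queries}
In a \emph{query}, some nodes are senders and some other nodes are listeners.
Each listener must learn whether it has a neighbor that is a sender.
\begin{lemma}\label{lem:query}
Any sequence of $O(\ell^2)$ queries can be answered correctly w.h.p., in $O(\ell^2)$ rounds per query.
A non-isolated node has expected energy $O(\ell\log\ell)$ for each query in which it is a sender or a listener, plus $O(\ell\log\ell)$ in total for everything else.
If nodes know their degrees up to a constant factor, these bounds hold for all nodes w.h.p.
\end{lemma}
The number of sending neighbors is unknown, and trying each of its $\log\Delta$ scales $\Theta(\ell)$ times is too expensive.
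We search only the small scales directly.
For the large scales we use jamming.
The senders can afford to jam only rarely, because it is enough to exclude the case in which they are many.

\paragraph{Short Tests}
An \emph{$M$-test} consists of $C\ell$ many $M$-sweeps in which the senders participate with message $1$.
Each listener listens whenever it is not transmitting.
Here a node may be both a sender and a listener.
By Lemma~\ref{lem:sweep}, a listener with between $1$ and $M$ sending neighbors receives a message w.h.p.
A listener with no sending neighbor receives nothing.
For $M\le\ell^5$, the test takes $O(\ell\log\ell)$ rounds.

\paragraph{Light and Heavy Nodes}
Before the first query, run one $\ell^3$-test in which every node is both a sender and a listener.
A node is \emph{light} if it receives a message, and \emph{heavy} otherwise.
W.h.p., all nodes with degree between $1$ and $\ell^3$ are light.

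In each round of this test, each node transmits with probability at least $1/(4\ell^3)$.
So a node of degree above $\ell^5$ receives a message in a given round with probability at most $ne^{-\ell^2/4}$.
We may therefore assume that light nodes have degree at most $\ell^5$, and that heavy nodes are isolated or have degree above $\ell^3$.

\paragraph{Answering a Query}
A query starts with an $\ell^5$-test.
This is followed by $C\ell$ \emph{blocks}, each of which has two parts.
\begin{enumerate}
\item The senders perform a $\Delta$-sweep with message $1$.
\item There are rounds $j=1,\dots,\lceil\log\Delta\rceil+1$.
In each of them, every sender transmits $1$ with probability $1/\ell$.
If $2^j\ge\ell^3$, then every other node of the network transmits $0$ with probability $2^{-j}$.
All these choices are independent.
\end{enumerate}
A listener that receives a message in the $\ell^5$-test answers yes.
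A light listener that receives none answers no.
A heavy listener $v$ that receives none proceeds as follows.
\begin{itemize}
\item If degrees are unknown, $v$ listens to the blocks until it first receives a message.
It answers yes if and only if it receives a message and this message is $1$.
\item If degrees are known, $v$ listens only in the second parts, and only in the $O(1)$ rounds $j$ that could equal $\lceil\log\deg(v)\rceil+1$.
It answers no if and only if it receives a $0$.
An isolated node, which knows that it is isolated in this case, answers no without listening.
\end{itemize}
Apart from this, nodes wake up only to transmit.

\begin{proof}[Proof of Lemma~\ref{lem:query}]
Let $v$ be a listener with $m$ sending neighbors.
Isolated nodes always answer no, so let $v$ be non-isolated.

If $1\le m\le\ell^5$, then $v$ receives a message in the $\ell^5$-test w.h.p.\ and answers yes.

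If $m>\ell^5$, then $v$ is heavy.
In a given round of a second part, no sending neighbor transmits with probability at most $e^{-\ell^4}$.
So w.h.p.\ $v$ never receives a $0$, and with known degrees it answers yes.
With unknown degrees, each first part delivers a $1$ with probability at least $1/16$, by Lemma~\ref{lem:sweep}.
Again, $v$ answers yes w.h.p.

If $m=0$, then $v$ never receives a $1$.
So it answers no if it is light or if degrees are unknown.
Suppose $v$ is heavy, and let $j=\lceil\log\deg(v)\rceil+1$.
Then $2^j\ge\ell^3$, so in round $j$ of each second part, every neighbor of $v$ transmits $0$ with probability $2^{-j}$.
By the calculation in Lemma~\ref{lem:sweep}, $v$ receives a $0$ with probability at least $1/16$ per block.
Hence it answers no w.h.p.\ also when degrees are known.

We now bound the energy.
The initial test costs $O(\ell\log\ell)$.
There are $O(\ell^3)$ blocks in total, and the expected number of times a node transmits $0$ in one block is at most $2/\ell^3$.
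So a node transmits $0$ only $O(\ell)$ times overall, both in expectation and w.h.p.

In one query, a sender transmits $O(\ell)$ times in sweeps.
It also transmits with probability $1/\ell$ in each of $O(\ell^2)$ further rounds, which adds $O(\ell)$ in expectation and w.h.p.
A listener spends $O(\ell\log\ell)$ in the $\ell^5$-test.
With known degrees, it spends $O(\ell)$ in the blocks.
With unknown degrees, the cases above show that a non-isolated heavy listener stops in each block with probability at least $1/16$: the first part does this if $m\ge1$, and the second part if $m=0$.
Its expected energy in the blocks is thus $O(\log\Delta)$.

Finally, a query takes $O(\ell^2)$ rounds, so the failure events contribute $o(1)$ to the expected energy.
\end{proof}

\subsection{Phase I}
Given an independent set $S$, call a node \emph{undominated} if it is neither in $S$ nor adjacent to $S$.
This phase achieves the following.
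\begin{lemma}\label{lem:phase1}
There is an algorithm that w.h.p.\ computes an independent set $S$ whose undominated nodes induce a graph of maximum degree $O(\ell^2)$, and lets every node learn whether it is undominated.
It uses $O(\ell^2)$ queries and $O(\ell^2)$ short tests.
Each node is a sender or listener in $O(\log\ell)$ of the queries and in at most one of the short tests.
\end{lemma}
The process and its analysis are those of Ghaffari and Portmann~\cite[Section~2.1]{GP}, and schedules like the one below go back to Barenboim and Maimon~\cite{BM}.
We give the details because we need a version that communicates only through our tests.

\paragraph{One Attempt per Node}
There are iterations $i=0,\dots,\lfloor\log\Delta\rfloor$, each with $C\ell$ steps.
Let $T=O(\ell^2)$ be the total number of steps.
At the outset, each node $v$ flips one coin for every step.
A coin of iteration $i$ shows heads with probability $q_i=2^i/(10\Delta)$.
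Let $t_v$ be the first step whose coin shows heads, if there is one.

The \emph{contenders} of step $t$ are the nodes $v$ with $t_v=t$ that are undominated when the step begins.
A contender joins $S$ if none of its neighbors is a contender of the same step.
Otherwise it makes no further attempt in this phase.
Clearly, $S$ is independent.

\begin{lemma}\label{lem:degree}
W.h.p., every contender has $O(\ell)$ neighbors that contend in the same step, and every node that is undominated at the end has $O(\ell^2)$ undominated neighbors.
\end{lemma}
\begin{proof}
Reveal the coins step by step.
Call a node \emph{fresh} if it is undominated and none of its coins has shown heads yet.
We claim that w.h.p., at the start of iteration $i$, every undominated node has at most $\Delta/2^i$ fresh neighbors.
This is true for $i=0$.

Assume the claim for $i$.
Consider a step of this iteration in which an undominated node $v$ has more than $\Delta/2^{i+1}$ fresh neighbors.
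Reveal their coins one at a time until one shows heads.
This happens with probability at least $1-e^{-1/20}$.
The neighbor found has at most $\Delta/2^i$ fresh neighbors itself, so none of them contends with probability at least $0.9$.
It then joins $S$.
Thus $v$ becomes dominated with constant probability in each such step.
The number of its fresh neighbors never increases, so the claim for $i+1$ follows w.h.p.\ after $C\ell$ steps.
In particular, after the last iteration, no undominated node has a fresh neighbor.

Now let $v$ be undominated at the start of iteration $i$.
Each of its at most $\Delta/2^i$ fresh neighbors sees heads during this iteration independently, with probability at most $C\ell q_i$.
The expected number that do is at most $C\ell/10$, and a Chernoff bound makes it $O(\ell)$ w.h.p.
This gives the first statement.

If two adjacent nodes are undominated at the end, then each of them was a contender in some iteration.
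Summing the $O(\ell)$ bound over the iterations gives the second statement.
\end{proof}

\paragraph{The Schedule}
For a step $s$, define the following subsets of $\{1,\dots,T\}$, where $h$ ranges over $0,\dots,\lfloor\log T\rfloor$ and values outside $\{1,\dots,T\}$ are discarded:
\[
A(s)=\bigl\{2^h\lceil s/2^h\rceil\bigr\},\qquad
B(s)=\bigl\{2^h\lfloor(s-1)/2^h\rfloor\bigr\}.
\]
Both sets have $O(\log\ell)$ elements.
The elements of $A(s)$ are at least $s$, and those of $B(s)$ are less than $s$.

If $s<s'$, then $A(s)$ and $B(s')$ intersect.
Indeed, take the number in $[s,s'-1]$ that is divisible by the largest power of two, say $2^h$.
It is the only multiple of $2^h$ in this interval.
So it is both the first such multiple at or after $s$ and the last one before $s'$.

\paragraph{Wrap-Up}
We can now run the process in a radio network.
\begin{proof}[Proof of Lemma~\ref{lem:phase1}]
Step $t$ has two parts.
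First, the nodes with $t_v=t$ that have never received the answer yes run an $\ell^5$-test, each as both a sender and a listener.
Those that receive nothing join $S$.
Second, there is a query.
Its senders are the nodes $u\in S$ with $t\in A(t_u)$, and its listeners are the nodes $v$ with $t\in B(t_v)$.
After step $T$, there is one last query, in which all of $S$ sends and all other nodes listen.

Suppose a neighbor $u$ of $v$ joins $S$ before step $t_v$.
Since $A(t_u)$ meets $B(t_v)$, node $v$ receives the answer yes before step $t_v$.
Conversely, a yes means that some neighbor is in $S$.
So, as long as the earlier tests and queries were correct, the nodes running the test of step $t$ are exactly its contenders.
By Lemma~\ref{lem:degree}, each of them has at most $\ell^5$ contending neighbors, and the test is correct w.h.p.

By induction, the execution follows the process above w.h.p.
The last query tells every node whether it is undominated.
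The bounds on participation follow from the sizes of $A(\cdot)$ and $B(\cdot)$.
\end{proof}

\subsection{Phase II and Putting Everything Together}
\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Run Phase I, answering its queries by Lemma~\ref{lem:query}.
This takes $O(\ell^4)$ rounds.
Each node takes part in $O(\log\ell)$ queries, so its energy is $O(\ell\log^2\ell)$.
This bound holds in expectation for non-isolated nodes, and w.h.p.\ for all nodes if degrees are known.

In Phase II, the undominated nodes run Algorithm 1 with degree bound $O(\ell^2)$, while all other nodes sleep.
By Theorem~\ref{thm:time}, this takes $O(\ell\log\ell)$ rounds, and hence at most that much energy.
W.h.p.\ it produces an MIS of the graph induced by the undominated nodes.
The union of this set with $S$ is an MIS of $G$.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}
For completeness, we prove the lower bounds in the form in which we quoted them.
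The first is essentially that of~\cite{Banasik}.
The second is the known $\Omega(\log^2 n)$ bound~\cite{FFM,Newport}, with the dependence on $\Delta$ made explicit.
In both proofs, the \emph{silent run} of a node is its behavior, as a function of its random string, when it never hears anything.

\begin{lemma}
Suppose that, with probability at least $1-1/n$, an algorithm computes an MIS and every node has energy at most $E$.
Then $E=\Omega(\log n)$, even with collision detection and known degrees.
In particular, $\Omega(\log n)$ rounds are necessary.
\end{lemma}
\begin{proof}
Consider a graph in which some edge is a connected component.
Label every round ``transmit'' or ``listen'' uniformly at random.
A silent run agrees with the labels in its first $E+1$ awake rounds with probability at least $2^{-E-1}$.
So we can fix labels for which this holds over the random string alone.

A silent run ends in one of three ways: it joins the MIS, stays out, or exceeds the energy bound.
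With probability at least $2^{-2E-2}/3$, the silent runs of both endpoints agree with the labels and end in the same way.
The endpoints then hear nothing for as long as both respect the energy bound, and the algorithm fails.
Hence $2^{-2E-2}/3\le1/n$.
\end{proof}

\begin{lemma}
Let $\log^5 n\le\Delta\le n$.
Without collision detection, an algorithm that computes an MIS with probability at least $1-1/n$ needs $T=\Omega(\log n\cdot\log\Delta)$ rounds.
\end{lemma}
\begin{proof}
We may assume $T\le\log^2 n$.
Fix a pool of $\Delta$ nodes, and let $I=\lfloor\frac12\log\Delta\rfloor$.
Pick $i\in\{1,\dots,I\}$ uniformly, and select each pool node independently with probability $\theta=2^{-i}$.
The selected nodes form a clique, and all other nodes are isolated.

Call a node a \emph{joiner} if its silent run joins the MIS.
Isolated nodes must join, so with probability at least $1/2$, at least half of the pool consists of joiners.
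Fix random strings with this property.
The algorithm fails if two joiners are selected and, in the silent runs, no round has exactly one selected transmitter.

Order the rounds greedily.
In stage $s$, take an unused round with the fewest undeleted transmitters in the pool, let $a_s$ be their number, and delete them.
Put $b_s=\max(a_1,\dots,a_s)$, which does not depend on $\theta$, and let $x_s=\theta b_s$.
The stages with $x_s\le1$ form a prefix.
With probability at least $\prod_{x_s\le1}e^{-2x_s}$, no node deleted in this prefix is selected.
The rounds of the prefix then have no selected transmitter.

By the greedy choice, the round of a later stage $s$ has at least $b_s$ transmitters that survive the prefix.
At least two of them are selected with probability at least $e^{-40/x_s}$.
For $x_s\ge4$, this follows from Chebyshev's inequality, which bounds the opposite event by $2/x_s$.
For $1<x_s<4$, we have $b_s\ge3$, and exactly two out of $b_s$ nodes are selected with probability at least $\frac13x_s^2e^{-2x_s}\ge e^{-10}$.

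The prefix deletes at most $T/\theta\le T\sqrt\Delta\le\Delta/4$ nodes.
So at least $\Delta/4$ joiners survive it, and two of them are selected with probability at least $1/2$.
These events on the survivors are all increasing, and they are independent of the selection of the deleted nodes.
By Harris's inequality, the algorithm fails with probability at least
\[
\tfrac12\exp\Bigl(-40\sum_s\min\{x_s,1/x_s\}\Bigr),
\]
where the minimum is $0$ if $x_s=0$.

For fixed $s$, the values $\min\{x_s,1/x_s\}$ sum to at most $4$ over all $i$.
Averaging over $i$ with Jensen's inequality, and then over the random strings, gives a failure probability of at least $\frac14e^{-160T/I}$.
This is at most $1/n$ only if $T=\Omega(I\log n)$.
\end{proof}

\section{Conclusion and Open Problems}
Computing an MIS in a general radio network takes $\Theta(\log^2 n)$ rounds without collision detection, and $\Theta(\log n)$ rounds with it.
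Without collision detection, giving each node one attempt at a time drawn in advance reduces the energy to $O(\log n\cdot\log^2\log n)$.
This bound holds in expectation for non-isolated nodes, and for all nodes w.h.p.\ when degrees are known.

Two questions remain.
The first concerns the maximum energy when degrees are unknown, which lies between $\Omega(\log n)$ and $O(\log n\cdot\log\Delta)$.
In Algorithm 2, the only source of large energy is a heavy node that listens to many blocks without receiving anything.
Such a node cannot tell whether it is unlucky or isolated, and we do not know whether this cost can be avoided.
The second question is whether one algorithm can combine $O(\log^2 n)$ time with nearly logarithmic energy.

\end{document}
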